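\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Wti{{\widetilde{W}}}
\def\Jti{{\widetilde{J}}}
\def\What{{\widehat{W}}}
\def\itemth#1{\item[${\mathrm{(#1)}}$]}

\begin{document}

\title[Semidirect products of Coxeter groups]{A short proof of the semidirect product decomposition of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F55}


\begin{abstract}
Let $(W,I\,\dot\cup\,J)$ be a Coxeter system in which no conjugacy class meets both $I$ and $J$. By results of Gal and of Bonnaf\'e and Dyer, the $W_I$-conjugates of the elements of $J$ are the canonical Coxeter generators of a normal complement to $W_I$, whose minimal coset representatives are the elements of $W_I$. We give a short proof which avoids the theory of reflection subgroups. It uses only the defining presentation of $W$ and one application of the strong exchange condition. The same argument yields the Coxeter matrix of the complement.
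\end{abstract}

\maketitle

\section*{Introduction}

Fix a Coxeter system $(W,S)$ of arbitrary rank, and a partition $S=I\,\dot\cup\,J$ such that no conjugacy class of $W$ meets both $I$ and $J$. Put
$$W_I=\langle I\rangle,\qquad \Jti=\{xtx^{-1}\mid x\in W_I,\ t\in J\},\qquad \Wti=\langle\Jti\rangle.$$
The structure of $\Wti$ was determined in \cite[Proposition 2.1]{gal}.

\medskip

\noindent{\bf Theorem (Gal).} {\it The group $\Wti$ is a normal complement to $W_I$ in $W$, and $\Jti$ is a set of Coxeter generators for it.}

\medskip

\noindent{\sc Notation - } Write $\ell$ for the length function of $(W,S)$ and $T$ for the set of conjugates of elements of $S$. For $w\in W$, put $N(w)=\{r\in T\mid \ell(wr)<\ell(w)\}$. The {\it canonical generators} of $\Wti$, in the sense of \cite{dyer}, are the elements of
$$\chi(\Wti)=\{r\in T\mid N(r)\cap\Wti=\{r\}\}.$$
For $u,v\in T$, the order of $uv$ is written $m_{u,v}$. We use the definition of \cite[Chapter IV, \S 1.3]{bourbaki}: a group and a generating set of involutions form a Coxeter system if the relations $(uv)^{m_{u,v}}=1$, for generators $u$, $v$ whose product has finite order $m_{u,v}$, present the group.

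\medskip

Gal's theorem was strengthened in \cite[Theorem 1.1]{BD}.

\medskip

\noindent{\bf Theorem (Bonnaf\'e--Dyer).} {\it The canonical generators of $\Wti$ are the elements of $\Jti$. Every coset of $\Wti$ has exactly one shortest element, which lies in $W_I$.}

\medskip

Both papers obtain the semidirect product from a retraction $W\to W_I$, and then call on a general theorem to see that $\Wti$ is a Coxeter group. Gal collapses edges of the Cayley graph of $W$ and uses, in both directions, the characterization of Coxeter systems by separating walls. Bonnaf\'e and Dyer prove the two theorems together from the reflection cocycle, the minimality of Coxeter generating sets, and three results on an arbitrary reflection subgroup: it is a Coxeter group on its canonical generators \cite[(3.3)]{dyer}, these generators detect the unique shortest element of each coset \cite[(3.4)]{dyer}, and its reflections are the conjugates within it of any generating set of reflections \cite[(3.11)]{dyer}. Their second proof that $\Jti=\chi(\Wti)$ uses root systems and also depends on \cite{dyer}.

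In this note we prove both theorems (Theorem \ref{main}) with no result on reflection subgroups and no characterization of Coxeter systems. Gal's theorem reduces to the one-line computation \eqref{mixed}. The statement on cosets and the inclusion $\chi(\Wti)\subseteq\Jti$ come from deleting one letter of a reduced word. Only the opposite inclusion needs more than the definitions, namely the strong exchange condition, whose classical proof we recall. In \S\ref{section matrix} we read off the Coxeter matrix of $(\Wti,\Jti)$ from the same argument.

\medskip

\noindent{\sc Comment - } Presenting a normal subgroup by comparing the whole group with an abstract semidirect product is a standard device. The closest instance we know is the proof of \cite[Theorem 2.3]{BPT}, on virtual Artin groups. A related comparison occurs in \cite[Theorem 2.1]{BD}, where it relies on the theorems above. Here we index the generators by $\Jti$ itself and take the true orders $m_{u,v}$ as exponents, so that we need neither parametrize $\Jti$ nor compute these orders.

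Two further ideas are taken from \cite{BD}. Observation \eqref{descent} is used there, with left and right exchanged, to show that $W=\Wti W_I$. We use it in place of the results on cosets and on canonical generators. The last paragraph of our proof is a form of their cocycle computation, in which normality replaces \cite[(3.11)]{dyer}.

\section{Semidirect products and canonical generators}

We prove the two theorems as a single statement.

\begin{theorem}\label{main}
The following assertions hold.
\begin{itemize}
\itemth{a} $\Wti$ is normal in $W$, and $W=\Wti\rtimes W_I$.
\itemth{b} The pair $(\Wti,\Jti)$ is a Coxeter system.
\itemth{c} $\chi(\Wti)=\Jti$.
\itemth{d} If $x\in W_I$, then $x$ is the only element of minimal length in $x\Wti=\Wti x$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (a) and (b). Let
$$\What=\bigl\langle\, \hat u\ \ (u\in\Jti)\ \bigm|\ (\hat u\hat v)^{m_{u,v}}=1\ \text{ whenever } m_{u,v}<\infty\,\bigr\rangle.$$
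Conjugation by $W_I$ permutes $\Jti$ and preserves orders. So we can form $G=\What\rtimes W_I$, in which $x\hat ux^{-1}=\widehat{xux^{-1}}$ for $x\in W_I$. There is a morphism $\pi\colon G\to W$ which sends $\hat u$ to $u$ and is the identity on $W_I$. Assertions (a) and (b) together say that $\pi$ is an isomorphism.

To construct its inverse, put $\psi(s)=s$ for $s\in I$ and $\psi(t)=\hat t$ for $t\in J$. By construction, $\psi$ respects the defining relations of $W$ that involve only $I$ or only $J$. Let $s\in I$ and $t\in J$ with $m_{s,t}<\infty$. If $m_{s,t}=2k+1$, then $t=(st)^ks(st)^{-k}$, contrary to our hypothesis. So $m_{s,t}=2k$ for some $k$. The element $u=sts$ lies in $\Jti$, and $ut=(st)^2$ has order $k$. Hence
\begin{equation}\label{mixed}
(s\hat t\,)^{2k}=(s\hat ts\cdot\hat t\,)^k=(\hat u\hat t\,)^k=1.
\end{equation}
Thus $\psi$ extends to a morphism $W\to G$. It is the identity on $W_I$, and it sends $xtx^{-1}$ to $x\hat tx^{-1}=\widehat{xtx^{-1}}$ for $x\in W_I$ and $t\in J$. So $\psi\pi$ and $\pi\psi$ fix generating sets of $G$ and $W$, and (a) and (b) follow.

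\medskip

Next, observe that
\begin{equation}\label{descent}
\text{\it if $w\in W\setminus W_I$, then $N(w)$ meets $\Jti$.}
\end{equation}
Indeed, cut a reduced expression of $w$ at its last letter from $J$. This gives $w=ytx$ with $t\in J$, $x\in W_I$ and $\ell(w)=\ell(y)+1+\ell(x)$. Then $w\cdot x^{-1}tx=yx$ is shorter than $w$.

Let $x\in W_I$ and let $w$ have minimal length in $x\Wti$. Then $w\in W_I$ by \eqref{descent}, so $w=x$ by (a). This proves (d).

If $r\in\chi(\Wti)$, then $r\in\Wti\setminus\{1\}$, so $r\notin W_I$ by (a). By \eqref{descent}, the set $N(r)\cap\Wti=\{r\}$ meets $\Jti$. Thus $\chi(\Wti)\subseteq\Jti$. For the opposite inclusion we use the strong exchange condition.

\begin{quotation}
{\small
\begin{lemma}\label{exchange}
Let $w=s_1\cdots s_n$ with $s_i\in S$, the expression being reduced or not. Then every element of $N(w)$ is one of the reflections
$$r_i=s_n\cdots s_{i+1}s_is_{i+1}\cdots s_n\qquad(1\leqslant i\leqslant n).$$
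\end{lemma}

\begin{proof}
See \cite[Theorem 5.8]{humphreys}, or the remark below.
\end{proof}
}
\end{quotation}

Let $u\in\Jti$, and apply the lemma to an expression $u=s_1\cdots s_k\,t\,s_k\cdots s_1$ with $s_i\in I$ and $t\in J$. The middle letter gives the reflection $u$. Every other letter gives a conjugate of an element of $I$. Such a conjugate is not in $\Wti$, since $\Wti$ is normal and disjoint from $I$ by (a). As $u\in N(u)$, we get $N(u)\cap\Wti=\{u\}$. This proves (c).
\end{proof}

\noindent{\sc Remark - } Lemma \ref{exchange} is the only result quoted in this proof. We recall its classical derivation from the presentation of $W$ (compare \cite[Chapter IV, \S 1.4]{bourbaki}), which is valid in any rank.

For a word $\mathbf a=(s_1,\dots,s_n)$ and $r\in T$, let $\eta(\mathbf a,r)\in\mathbb Z/2\mathbb Z$ count the indices $i$ with $r_i=r$. If $\mathbf b$ is a word with product $b$, then
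$$\eta(\mathbf a\mathbf b,r)=\eta(\mathbf a,brb^{-1})+\eta(\mathbf b,r).$$
For a defining relator $(st)^m$, the case $s=t$ included, the $r_i$ are the elements $(ts)^jt$ with $0\leqslant j<2m$. This list repeats after $m$ terms, so $\eta$ vanishes on relators. Hence $\eta(\mathbf a,r)$ depends only on the product $a$ of $\mathbf a$, and we write it $\eta(a,r)$. If $r=v^{-1}sv$ with $s\in S$, then
$$\eta(r,r)=\eta(v^{-1},s)+1+\eta(v,r)=1+\eta(v^{-1}v,r)=1.$$
Therefore $\eta(wr,r)=\eta(w,r)+1$ for all $w\in W$. Now let $r\in N(w)$. If $\eta(wr,r)$ were $1$, then multiplying by $r$ would delete a letter from a reduced expression of $wr$, giving $\ell(w)<\ell(wr)$. So $\eta(w,r)=1$, and $r$ occurs among the $r_i$ for every expression of $w$.

\section{The Coxeter matrix}\label{section matrix}

This section is not needed for Theorem \ref{main}. The construction of $\psi$ used only some of the relations of $\What$, and this fact determines the orders $m_{u,v}$. They were computed in \cite[Corollary 3.1]{gal} from Tits's solution of the word problem, and in \cite[Theorem 3.6]{BD} from estimates on root coefficients. Both papers state the result in terms of double cosets; we state it in terms of orbits of pairs.

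\begin{proposition}[Gal]\label{matrix}
Let $u,v\in\Jti$, not necessarily distinct.
\begin{itemize}
\itemth{a} If $\{u,v\}$ is $W_I$-conjugate to $\{t,t'\}$ with $t,t'\in J$, then $m_{u,v}=m_{t,t'}$.
\itemth{b} If $\{u,v\}$ is $W_I$-conjugate to $\{sts,t\}$ with $s\in I$ and $t\in J$, then $m_{u,v}=m_{s,t}/2$ (where $\infty/2=\infty$).
\itemth{c} In all other cases, $m_{u,v}=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (a) is clear, and (b) holds because $sts\cdot t=(st)^2$ and $m_{s,t}$ is even or infinite. Put $m'_{u,v}=m_{u,v}$ in these two cases and $m'_{u,v}=\infty$ otherwise. Then $m'$ is a $W_I$-invariant Coxeter matrix on $\Jti$, whose relations hold in $W$. The construction of $\psi$ involves only the pairs $\{t,t'\}$ and $\{sts,t\}$, so the proof of Theorem \ref{main} (a)--(b) is unchanged if $\What$ is defined by $m'$. Hence $\Wti$ is the group defined by the Coxeter matrix $m'$. In the group defined by any Coxeter matrix, the order of a product of two generators is the corresponding entry of the matrix \cite[Chapter V, \S 4.3]{bourbaki}. So $m_{u,v}=m'_{u,v}$ for all $u,v\in\Jti$.
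\end{proof}

\end{document}
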